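\documentclass[11pt, leqno]{article}

\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\IR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\vph}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{\bf\Large Exterior Products, Positivity, and the Method of Steps}
\smallskip
\centerline{\bf\Large for Delay-Differential Equations}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The Positivity Theorem of Mallet-Paret and Nussbaum states that the
$m$-fold exterior product of the solution operator of
$$
\dot x(t)=-\alpha(t)x(t)-\beta(t)x(t-1)
$$
preserves a natural cone when $(-1)^m\beta(t)\ge 0$. We prove this theorem, for all
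locally integrable coefficients, by one use of the variation of constants formula and a
short induction. Iterating the same formula gives $u_0$-positivity for every $m$ under a
uniform sign condition, which those authors proved for $m\le 3$ and conjectured for
$m\ge 4$. Their theorem on Floquet multipliers then follows by a classical argument,
without a homotopy.
\\
\end{abstract}

\section{Introduction}

In this paper we give a short proof of the Positivity Theorem of J.~Mallet-Paret and
R.D.~Nussbaum~\cite[Theorem~4.1]{mpn}. It concerns the scalar equation
\begin{equation}\label{dde}
\dot x(t)=-\alpha(t)x(t)-\beta(t)x(t-1),
\end{equation}
in which $\alpha,\beta:\IR\to\IR$ are always assumed locally integrable. Exterior
products, or compounds, of linear systems were used by J.S.~Muldowney~\cite{muld} to study
periodic orbits of ordinary differential equations. The corresponding theory
for~\eqref{dde} was developed in~\cite{mpn}, and a Hilbert space theory for more general
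delay equations has since been given by M.~Anikushin~\cite{anik}. For basic facts on delay
equations we refer to~\cite{hale}.

Let $U(t,\tau)$ be the solution operator of~\eqref{dde} on $C([-1,0])$. Its $m$-fold
exterior product $\WW(t,\tau)$ acts on the continuous antisymmetric functions of
$(\theta_1,\ldots,\theta_m)\in[-1,0]^m$. The Positivity Theorem says that if
$(-1)^m\beta\ge 0$, then $\WW(t,\tau)$ preserves the property of being nonnegative for
$\theta_1\le\cdots\le\theta_m$. The only earlier proof known to us is the original
one~\cite[Sections~4 and~6]{mpn}. It removes $\alpha$ by a change of variables, restricts to
$t-\tau\le 1$, and expands the tensor product into $2^m$ terms. The terms which survive are
rearranged and summed telescopically, and the result is a closed formula, in three cases,
whose sign can be read off.

Our proof does not compute $\WW(t,\tau)$. We give each of the $m$ variables its own time,
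and so obtain an antisymmetric function $F(s_1,\ldots,s_m)$ which solves~\eqref{dde} in each
variable separately. We must show that $F\ge 0$ where
$$
s_1\le s_2\le\cdots\le s_m\le s_1+1.
$$
Integrate the equation in the largest variable only, back to the initial time or to the
next largest variable, where $F$ vanishes. The delayed argument in the integrand is now the
smallest of the $m$ arguments. Moving it to the front turns $-\beta$ into $(-1)^m\beta$, and
gives a point of the same region whose coordinate sum has dropped by at least one. Induction
on that sum finishes the proof. This is the method of steps, with the sum of the times
serving as the clock.

The way antisymmetry enters has several precedents. Both the vanishing at repeated arguments
and the moving of delayed arguments to the front occur within the computation
of~\cite{mpn}. Antisymmetric solutions on an ordered region, and a parity condition for
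particles on a circle, go back to S.~Karlin and J.~McGregor~\cite{km}. For ordinary
differential equations, positivity of compounds was studied by B.~Schwarz~\cite{schwarz},
and the same cyclic sign appears in~\cite{bszm} and~\cite{wm}. To pass from those results
to~\eqref{dde} one would need a discretization and a limit, and we use neither. What we add
is the one-variable recursion~\eqref{key} and the induction which it permits.

The recursion also yields the other two principal results of~\cite{mpn}. The first is
$u_0$-positivity, in the sense of M.A.~Krasnosel'ski\u\i~\cite{kras}. Under a uniform sign
condition, and for $t-\tau\ge\eta_0$, the operator $\WW(t,\tau)$ takes each nonzero element
of the cone to a function lying between two positive multiples of an explicit polynomial.
This is proved in~\cite[Theorem~7.1]{mpn} for $m=2,3$ with $\eta_0=2m-1$, and for $m\ge 4$
it is Conjecture~A there. Theorem~\ref{thm:u0} below gives it for every $m$, with
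$\eta_0=m+1$. The second result~\cite[Theorem~5.1]{mpn}, which completed work of
Mallet-Paret and G.R.~Sell~\cite{sell}, describes the Floquet multipliers of a periodic
equation and their lap numbers. Its original proof uses a homotopy to constant
coefficients. We take instead the route through $u_0$-positivity which is suggested in the
introduction of~\cite{mpn}, using the classical arguments of R.~Jentzsch~\cite{jen} and of
F.R.~Gantmacher and M.G.~Kre\u\i n~\cite{gk}.

Section~2 fixes notation, and Section~3 contains the whole proof of the Positivity Theorem.
The two applications occupy Sections~4 and~5. No result of~\cite{mpn} is used in any proof.

\section{Tensor Products of Solution Operators}

For a compact interval $I$, the $m$-fold injective tensor product of the real space $C(I)$
is $C(I^m)$ with the supremum norm, the elementary tensors being the products
$\psi_1(\theta_1)\cdots\psi_m(\theta_m)$. Given bounded linear operators
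$A_i:C(I)\to C(J)$, the operator $A_1\otimes\cdots\otimes A_m$ applies $A_i$ in the $i$th
variable, for each $i$ in turn. It maps $C(I^m)$ into $C(J^m)$, by uniform continuity, and
its norm is at most $\|A_1\|\cdots\|A_m\|$. Products span a dense subspace of $C(I^m)$, by
the Weierstrass Theorem, so an identity between bounded linear maps need only be checked on
products. In particular $A^{\otimes m}$ commutes with permutations of the variables, and
hence preserves antisymmetry.

Let $X=C([-1,0])$, let $X^{\wedge m}$ be the space of antisymmetric functions in
$C([-1,0]^m)$, and let $A^{\wedge m}$ be the restriction of $A^{\otimes m}$ to
$X^{\wedge m}$. This space is ordered by the cone
$$
K_m=\{\vph\in X^{\wedge m}\mid \vph\ge 0\hbox{ on }T_m\},\qquad
T_m=\{\theta\in[-1,0]^m\mid\theta_1\le\cdots\le\theta_m\}.
$$

Fix $\tau\le t$ and put $J=[\tau-1,t]$. Let $S:X\to C(J)$ be the bounded operator which
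takes $\psi$ to the solution $x$ of~\eqref{dde} with $x(\tau+\theta)=\psi(\theta)$ for
$\theta\in[-1,0]$. By definition,
$$
[U(t,\tau)\psi](\theta)=(S\psi)(t+\theta),\qquad \WW(t,\tau)=U(t,\tau)^{\wedge m}.
$$
To $\vph\in X^{\wedge m}$ we associate the continuous antisymmetric function
$F=S^{\otimes m}\vph$ on $J^m$. Writing $t+\theta=(t+\theta_1,\ldots,t+\theta_m)$, we have
\begin{equation}\label{ends}
F(\tau+\theta)=\vph(\theta),\qquad F(t+\theta)=[\WW(t,\tau)\vph](\theta),\qquad
\theta\in[-1,0]^m.
\end{equation}

\section{The Positivity Theorem}

\begin{theorem}[Positivity Theorem]\label{thm:pos}
Let $m\ge 1$ and $\tau\le t$, and suppose that $(-1)^m\beta\ge 0$ almost everywhere in
$[\tau,t]$. Then $\WW(t,\tau)K_m\subseteq K_m$.
\end{theorem}

We need one identity. In it we write $E(s,r)=\exp(-\int_r^s\alpha)$, a positive quantity.

\begin{proposition}\label{prop:key}
Let $\vph\in X^{\wedge m}$ and $F=S^{\otimes m}\vph$. If $s\in J^m$ and
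$\tau\le\sigma\le s_m$, then
\begin{equation}\label{key}
\begin{split}
F(s)={}&E(s_m,\sigma)F(s_1,\ldots,s_{m-1},\sigma)\\
&+\int_\sigma^{s_m}E(s_m,r)\,(-1)^m\beta(r)\,F(r-1,s_1,\ldots,s_{m-1})\,dr.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
By variation of constants, every solution $x=S\psi$ satisfies
$$
x(s_m)=E(s_m,\sigma)x(\sigma)-\int_\sigma^{s_m}E(s_m,r)\beta(r)x(r-1)\,dr.
$$
This formula therefore holds for $x=(S^{\otimes m}\vph)(s_1,\ldots,s_{m-1},\,\cdot\,)$ when
$\vph$ is a product, and so for every $\vph\in C([-1,0]^m)$. When $\vph$ is antisymmetric,
moving $r-1$ from the last place to the first multiplies $F$ by $(-1)^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $\vph\in K_m$, and set
$$
D=\{s\in\IR^m\mid s_1\le s_2\le\cdots\le s_m\le s_1+1\}.
$$
As $t+T_m\subseteq D\cap J^m$, it suffices by~\eqref{ends} to show that $F(s)\ge 0$ for
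every $s\in D\cap J^m$. We prove this for the points with $s_1+\cdots+s_m<m(\tau-1)+n$, by
induction on $n$. For $n=0$ there are no such points.

If $s_m\le\tau$ then $s\in\tau+T_m$, and $F\ge 0$ on this set by~\eqref{ends}. Otherwise we
use~\eqref{key} with
\begin{equation}\label{sigma}
\sigma=\max\{\tau,s_{m-1}\}\qquad(\sigma=\tau\hbox{ if }m=1).
\end{equation}
The point $(s_1,\ldots,s_{m-1},\sigma)$ either has two equal coordinates or lies in
$\tau+T_m$, so the first term of~\eqref{key} is nonnegative. For $\sigma\le r\le s_m$ we have
$$
\tau-1\le r-1\le s_m-1\le s_1\le\cdots\le s_{m-1}\le r.
$$
Hence $(r-1,s_1,\ldots,s_{m-1})$ lies in $D\cap J^m$, and its coordinate sum is at most
$s_1+\cdots+s_m-1$. By the induction hypothesis the integrand in~\eqref{key} is nonnegative
almost everywhere. Thus $F(s)\ge 0$.
\end{proof}

\begin{remark}
Suppose that $(-1)^m\beta\ge(-1)^m\widehat\beta\ge 0$, and form $\widehat F$ from
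$\widehat\beta$ with the same $\alpha$ and the same $\vph\in K_m$. The same induction gives
$F\ge\widehat F$ on $D\cap J^m$, since the first terms of~\eqref{key} agree and the
integrands are ordered. This is the inequality $\WW(t,\tau)\ge\widehat\WW(t,\tau)$ on which
the comparison of multipliers in~\cite[Proposition~5.3]{mpn} rests.
\end{remark}

\section{{\boldmath $u_0$}-Positivity for Every {\boldmath $m$}}

Following~\cite{mpn}, define
\begin{equation}\label{um}
u_m(s)=\prod_{1\le i<j\le m}(s_j-s_i)\prod_{1\le i<j\le m-1}(1+s_i-s_j),\qquad s\in D,
\end{equation}
with empty products equal to $1$. This function is invariant under a common translation of
the coordinates, and it is positive exactly when they are distinct. Restriction to $T_m$
identifies $X^{\wedge m}$ with the continuous functions on $T_m$ which vanish wherever two
coordinates agree, and in this way we regard $u_m$ as an element of $K_m$.

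\begin{theorem}\label{thm:u0}
Let $m\ge 1$ and $\vph\in K_m\setminus\{0\}$. Suppose that $(-1)^m\beta\ge\beta_1$ almost
everywhere in a compact interval $I$, for a constant $\beta_1>0$. Then there exists $C_1>0$
such that
$$
\WW(t,\tau)\vph\ge C_1u_m\qquad\hbox{whenever }\tau,t\in I\hbox{ and }t-\tau\ge m+1.
$$
If $\beta$ is also essentially bounded on $I$, then there exists $C_2$ such that
$\WW(t,\tau)\vph\le C_2u_m$ for the same $\tau$ and $t$.
\end{theorem}

Since $m+1\le 2m-1$ for $m\ge 2$, this contains both Theorem~7.1 and Conjecture~A
of~\cite{mpn}. The idea is that iterating~\eqref{key} produces an integral over a convex
polytope whose volume is comparable to $u_m$.

Let $m\ge 2$. A {\bf chain} from $s\in D$ is a continuation $s_0,s_{-1},\ldots$ of the
sequence $s_m,\ldots,s_1$ such that
\begin{equation}\label{chain}
s_{j+m-1}-1\le s_j\le s_{j+m}-1\qquad\hbox{for }j\le 0.
\end{equation}
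(These are interlacing conditions; compare the patterns on a circle in~\cite{mow}.) As in
Section~3, any $m$ consecutive terms form a point of $D$, and so $0\le s_{j+1}-s_j\le 1$.
The chains $(s_0,\ldots,s_{1-n})$ of length $n$ form a convex polytope
$P_n(s)\subseteq\IR^n$, whose volume we denote by $|P_n(s)|$. We call
$(s_{1-n},\ldots,s_{m-n})$ the {\bf end} of such a chain. There are two extreme chains
$a_j=a_j(s)$ and $b_j=b_j(s)$, given by
$$
a_j=b_j=s_j\quad(1\le j\le m),\qquad a_j=a_{j+m-1}-1,\quad b_j=b_{j+m}-1\quad(j\le 0).
$$
By induction every chain satisfies $a_j\le s_j\le b_j$. We put $d_j(s)=b_j-a_j$.

\begin{lemma}\label{lem:vol}
Let $m\ge 2$ and $n\ge m(m-1)$. There are positive constants $c_n$ and $c_n'$, depending
only on $m$ and $n$, such that $c_nu_m(s)\le|P_n(s)|\le c_n'u_m(s)$ for every $s\in D$.
Also, $d_j(s)\le n$ for $1-n\le j\le 0$.
\end{lemma}

\begin{proof}
We compare both $u_m(s)$ and $|P_n(s)|$ with $Q_n(s)=d_0(s)d_{-1}(s)\cdots d_{1-n}(s)$.
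For $1-n\le j\le 0$ write $j=l-km$, with $1\le l\le m$ and $1\le k\le n$. Then $b_j=s_l-k$
and $a_j=a_{l-k}-k$, so $d_j=a_l-a_{l-k}\le k$. More precisely,
$$
\begin{array}{ll}
d_j=s_l-s_{l-k} & \hbox{if }k<l,\\[2pt]
d_j=1+s_l-s_{l+m-1-k} & \hbox{if }l\le k\le m-2,\\[2pt]
d_j=1+a_l-a_{l+m-1-k}\ge 1\quad & \hbox{if }k\ge\max\{l,m-1\}.
\end{array}
$$
Since $n\ge m(m-1)$, all pairs $(l,k)$ with $k\le m-1$ occur. The first two lines thus give
each factor of~\eqref{um} exactly once, and so $u_m\le Q_n\le n^nu_m$.

Clearly $|P_n(s)|\le Q_n(s)$. For the reverse estimate let $s'=(s_0,\ldots,s_{m-1})$, where
$s_0\in[a_0,b_0]$. We claim that for $j\le 0$
\begin{equation}\label{third}
d_j(s')\ge\tfrac13d_{j-1}(s)\qquad\hbox{if $s_0$ is in the middle third of }[a_0,b_0].
\end{equation}
Each of $a_j(s')$ and $b_j(s')$ is a coordinate of $s'$ minus an integer. The former equals
$a_{j-1}(s)$ when $s_0=a_0$, and the latter equals $b_{j-1}(s)$ when $s_0=b_0$. If at most
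one of them involves $s_0$, then $d_j(s')$ is a nonnegative affine function of $s_0$ which
equals $d_{j-1}(s)$ at an endpoint, and~\eqref{third} follows. If both involve $s_0$, then
$d_j(s')$ is the positive integer $\frac{1-j}{m-1}-\frac{1-j}{m}$, and
$d_{j-1}(s)=d_j(s')+b_0-a_0\le 2d_j(s')$. This proves the claim. Now $|P_1(s)|=d_0(s)$ and
$|P_{n+1}(s)|=\int_{a_0}^{b_0}|P_n(s')|\,ds_0$, so~\eqref{third} and induction give
$|P_n(s)|\ge 3^{-n^2}Q_n(s)$ for every $n\ge 1$.
\end{proof}

\begin{lemma}\label{lem:reach}
Let $m\ge 2$, and let $p,s\in D$ satisfy $s_1\ge p_m+m$. Then for some $n$ with
$m^2\le n\le m(s_1-p_1+1)$ there is a chain in $P_n(s)$ whose end is $p$.
\end{lemma}

\begin{proof}
Extend $p$ to a nondecreasing sequence by setting $p_{j+m}=p_j+1$ for $j\in\ZZ$. Let $n$ be
the largest integer such that $p_{j+n}\le s_j$ for $1\le j\le m$. The bounds on $n$ follow
from $p_{j+m^2}=p_j+m\le s_j$ and from $p_1+\lfloor n/m\rfloor\le p_{1+n}\le s_1$. The
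sequences $a_j(s)$ and $p_{j+n}$ both satisfy~\eqref{chain}, hence so does
$$
z_j=\max\{a_j(s),\,p_{j+n}\},
$$
and $z_j=s_j$ for $1\le j\le m$. It remains to show that $a_j\le p_{j+n}$ for $j\le m-n$.

By the maximality of $n$ we have $s_l<p_{l+n+1}$ for some $l$. Replacing $l$ by $m-1$ if
$l=m$, we obtain $s_l<p_{l+n+2}$ with $1\le l\le m-1$. Given $j\le m-n$, let
$k=\lfloor(l-j)/(m-1)\rfloor$ and $i=l-k(m-1)$. Then $j\le i\le j+m-2$, and $k\ge m$ because
$n\ge m^2$. Therefore
\[
a_j\le a_i=s_l-k<p_{l+n+2-km}=p_{i+n+2-k}\le p_{j+n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:u0}]
By~\eqref{ends} we must estimate $F(s)$ for $s\in t+T_m$, and at such points
$s_1\ge\tau+m$. Gronwall's inequality bounds $\|F\|$ uniformly for $\tau,t\in I$, and the
weight $E(s_m,r)(-1)^m\beta(r)$ in~\eqref{key} is at least
$c=\beta_1\exp(-\int_I|\alpha|)$. If $m=1$, then~\eqref{key} with $\sigma=\tau$ gives
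$c\int_{-1}^0\vph\le F(s)\le\|F\|$, as required.

Let $m\ge 2$. For bounded Borel functions $f$ on $D$ define
$$
(Rf)(s)=\int_{s_{m-1}-1}^{s_m-1}f(s_0,s_1,\ldots,s_{m-1})\,ds_0,
$$
so that $(R^nf)(s)$ is the integral over $P_n(s)$ of the value of $f$ at the end of the
chain. We know from Section~3 that $F\ge 0$ on $D\cap J^m$, and we set $F=0$ on the rest
of $D$. Then
\begin{equation}\label{super}
F(s)\ge c\,(RF)(s)\qquad\hbox{for every }s\in D\hbox{ with }s_m\le t.
\end{equation}
Indeed, the right-hand side is zero if $s_m\le\tau$, and otherwise~\eqref{super} follows
from~\eqref{key} and~\eqref{sigma} with $s_0=r-1$.

Fix $\theta^*$ and $\delta\in(0,1)$ such that the cube $\theta^*+[-\delta,\delta]^m$ lies in
$T_m$ and $\vph\ge\delta$ on it. Given $s\in t+T_m$, Lemma~\ref{lem:reach} provides a chain
$z\in P_n(s)$ with end $\tau+\theta^*$, where $m^2\le n\le m(|I|+2)$. Shrink $P_n(s)$
toward $z$ by the factor $\delta/n$. The resulting set lies in $P_n(s)$ by convexity, and
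since $d_j(s)\le n$, all of its chains have their ends in
$\tau+\theta^*+[-\delta,\delta]^m$, where $F\ge\delta$. Iterating~\eqref{super} and using
Lemma~\ref{lem:vol}, we find that
$$
F(s)\ge c^n(R^nF)(s)\ge c^n\delta(\delta/n)^n|P_n(s)|\ge c^n\delta(\delta/n)^nc_nu_m(s).
$$
Only finitely many values of $n$ occur, so the lower bound is proved.

If $\beta$ is essentially bounded on $I$, then the weight in~\eqref{key} is at most some
constant $C$. Thus $F\le C\,RF$ on $D\cap[\tau,t]^m$, as the first term of~\eqref{key}
vanishes there. Take $n=m(m-1)$ and $s\in t+T_m$. Every term of a chain in $P_n(s)$ is at
least $a_{1-n}=s_1-m\ge\tau$. We may therefore iterate $n$ times, to obtain
$F(s)\le C^n\|F\|\,|P_n(s)|\le C^n\|F\|c_n'u_m(s)$.
\end{proof}

\section{Positivity and Floquet Multipliers}

Suppose now that $\alpha$ and $\beta$ have period $\gamma>0$, and let $M=U(\gamma,0)$. By
Ascoli's Theorem $M^N=U(N\gamma,0)$ is compact when $N\gamma\ge 1$. The {\bf Floquet
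multipliers} are the nonzero eigenvalues of $M$. We list them according to algebraic
multiplicity with $|\lambda_1|\ge|\lambda_2|\ge\cdots$, a list which a priori might be
finite or empty. When $|\lambda_k|>|\lambda_{k+1}|$ we write $X=H_k\oplus Y_k$ for the real
spectral decomposition in which $H_k$ corresponds to $\lambda_1,\ldots,\lambda_k$, and we
set $Y_0=Y_{-1}=X$. The {\bf lap number} of a nonzero $\psi\in X$ is its number of sign
changes, rounded up to an odd integer if $\beta\ge 0$ and to an even integer if $\beta\le 0$.

\begin{theorem}\label{thm:floq}
Let $\alpha$ and $\beta$ be $\gamma$-periodic, with $(-1)^m\beta\ge\beta_1>0$ almost
everywhere for some integer $m$ and constant $\beta_1$. Then there are infinitely many
Floquet multipliers, and the following hold for every $k\ge 1$ with $k-m$ even.
\begin{itemize}
\item[{\rm(1)}] $|\lambda_k|>|\lambda_{k+1}|$ and $\lambda_1\lambda_2\cdots\lambda_k>0$.
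\item[{\rm(2)}] Every nonzero element of $H_k$ has at most $k-1$ zeros in $[-1,0]$.
\item[{\rm(3)}] Every nonzero element of $Y_k$ has at least $k$ sign changes.
\end{itemize}
Consequently $\lambda_{k-1}\lambda_k>0$ if $k\ge 2$, and every nonzero element of
$H_k\cap Y_{k-2}$ has lap number $k-1$.
\end{theorem}

Here $H_k\cap Y_{k-2}$ is the real generalized eigenspace of the pair
$\lambda_{k-1},\lambda_k$, or of $\lambda_1$ alone if $k=1$. Thus the theorem
contains~\cite[Theorem~5.1]{mpn}. As in that result, $\beta$ need not be bounded.

We write $\psi_1\wedge\cdots\wedge\psi_k$ for the function $\det[\psi_i(\theta_j)]$, and we
first prove a standard fact.

\begin{lemma}\label{lem:spec}
The operator $(M^N)^{\wedge k}$ is compact when $N\gamma\ge 1$. The nonzero eigenvalues of
$M^{\wedge k}$, listed according to algebraic multiplicity, are the products
$\lambda_{j_1}\cdots\lambda_{j_k}$ with $j_1<\cdots<j_k$.
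\end{lemma}

\begin{proof}
Piecewise linear interpolation shows that the compact operator $M^N$ is a norm limit of
operators of finite rank, and so the same is true of $(M^N)^{\otimes k}$.

Let $\Pi$ be the spectral projection of $M$ for $|\lambda|>\eps$, where $\eps>0$. Then
$\Pi^{\wedge k}$ is a projection of finite rank which commutes with $M^{\wedge k}$. Putting
$M$ in triangular form on the complexified range of $\Pi$, we see that the eigenvalues of
$M^{\wedge k}$ on the range of $\Pi^{\wedge k}$ are the stated products with all
$|\lambda_{j_i}|>\eps$. On the kernel of $\Pi^{\wedge k}$, the $n$th power of $M^{\wedge k}$
agrees with $(M^n)^{\otimes k}-(M^n\Pi)^{\otimes k}$. Changing one factor at a time bounds
the norm of this difference by $C\|M^n-M^n\Pi\|\,\|M\|^{n(k-1)}$, with $C$ independent
of $n$. The spectral radius on the kernel is therefore at most $\eps\|M\|^{k-1}$. Now let
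$\eps\to 0$.
\end{proof}

We shall also use the Kre\u\i n-Rutman Theorem~\cite{kr}: if a compact operator $B$ with
spectral radius $\rho>0$ preserves a closed cone $K$ whose span is dense, then there are a
nonzero $v\in K$ and a nonzero bounded linear functional $\ell$, nonnegative on $K$, such
that $Bv=\rho v$ and $\ell B=\rho\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:floq}]
Fix $k$ with $k-m$ even. Let $A=M^{\wedge k}$ and $B=A^N$, where $N\gamma\ge k+1$. Both
operators preserve $K_k$, and by Theorem~\ref{thm:u0}
\begin{equation}\label{low}
\hbox{for each }\vph\in K_k\setminus\{0\}\hbox{ there exists }c>0\hbox{ with }B\vph\ge cu_k.
\end{equation}
Taking $\vph=u_k$ shows that $B$ has spectral radius $\rho>0$. For $\vph\in X^{\wedge k}$ we
form $\vph^\pm$ and $|\vph|$ pointwise on $T_k$. These lie in $K_k$, so $K_k$ spans
$X^{\wedge k}$ and we obtain $v$ and $\ell$ as above. Some $\vph\in K_k$ has $\ell(\vph)>0$.
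The same holds for $(\vph-\eps)^+$ when $\eps>0$ is small, and this function is bounded by a
multiple of $u_k$. Hence $\ell(u_k)>0$, and then~\eqref{low} and $\ell B=\rho\ell$ show that
$\ell>0$ on $K_k\setminus\{0\}$. Thus $\ell(|\vph|)$ is a norm.

If $\vph\ne 0$ and $\ell(\vph)=0$, then both $\vph^+$ and $\vph^-$ are nonzero.
By~\eqref{low} we have $B\vph^\pm\ge cu_k$ for some $c>0$, and so
$$
|B\vph|\le B|\vph|-2cu_k,\qquad \ell(|B\vph|)<\rho\,\ell(|\vph|).
$$
Therefore $B$ has norm less than $\rho$, with respect to this norm, on each
finite-dimensional invariant subspace of $\ker\ell$. As $B$ is compact, its spectral radius
on $\ker\ell$ is less than $\rho$. Since $X^{\wedge k}=\IR v\oplus\ker\ell$, it follows that
\begin{equation}\label{lim}
\lim_{n\to\infty}\rho^{-n}B^n\vph=\frac{\ell(\vph)}{\ell(v)}\,v\qquad
\hbox{for every }\vph\in X^{\wedge k}.
\end{equation}

The operator $A$ commutes with $B$ and so preserves both summands, and it is positive. Hence
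$Av=\rho^{1/N}v$, and $\rho^{1/N}$ is an algebraically simple eigenvalue of $A$ which exceeds
all others in modulus. By Lemma~\ref{lem:spec} there are at least $k$ multipliers, and
$\lambda_1\cdots\lambda_k=\rho^{1/N}$. As $k$ can be arbitrarily large, there are infinitely
many. Moreover $|\lambda_1\cdots\lambda_{k-1}\lambda_{k+1}|<\rho^{1/N}$, which completes the
proof of~(1).

If $h_1,\ldots,h_k$ is a basis of $H_k$, then $h_1\wedge\cdots\wedge h_k$ is an eigenvector
of $A$ for $\lambda_1\cdots\lambda_k$, and hence a nonzero multiple of $v$. By~\eqref{low},
$v$ dominates a positive multiple of $u_k$. Thus $\det[h_i(\theta_j)]\ne 0$ whenever the
$\theta_j$ are distinct, which gives~(2).

Finally, suppose that a nonzero $\psi\in Y_k$ has $q-1$ sign changes, where $q\le k$. Cut
$[-1,0]$ at zeros of $\psi$ into $q$ consecutive intervals, on each of which $\psi$ does not
change sign and is not identically zero. Let $\psi_i\in X$ equal $|\psi|$ on the $i$th
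interval and zero elsewhere. With $\theta$ denoting the variable in $[-1,0]$, put
$$
\Psi=\psi_1\wedge\cdots\wedge\psi_q\wedge(\theta\psi_q)\wedge\cdots\wedge(\theta^{k-q}\psi_q).
$$
The sets $\{\psi_i>0\}$ are disjoint and ordered, so on $T_k$ we have
$$
\Psi(\theta_1,\ldots,\theta_k)=\prod_{i<q}\psi_i(\theta_i)\prod_{j\ge q}\psi_q(\theta_j)
\prod_{q\le i<j\le k}(\theta_j-\theta_i).
$$
Thus $\Psi\in K_k\setminus\{0\}$ and $\ell(\Psi)>0$. Let $\Pi$ be the projection onto $H_k$
along $Y_k$. Since $\Pi\psi=0$, the functions $\Pi\psi_1,\ldots,\Pi\psi_q$ are linearly
dependent, and so $\Pi^{\wedge k}\Psi=0$. But $\Pi^{\wedge k}$ commutes with $B$ and fixes
$v$, so applying it to~\eqref{lim} with $\vph=\Psi$ gives $\ell(\Psi)=0$. This contradiction
proves~(3).

The last assertion of the theorem follows by using~(1)--(3) for $k$ and, when $k\ge 3$,
for $k-2$.
\end{proof}

\end{document}
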